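\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Optimal stability for product-free subsets of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash, Lifshitz and Minzer proved that for large $n$ the largest product-free subsets of $A_n$ are Crane sets, that is, sets $\{\pi:\pi(x)\in I,\ \pi(I)\cap I=\es\}$ and their inverses. We prove the optimal quantitative form of their theorem. If the measure of a product-free set is within $\eps$ of the maximum, then it lies in a Crane set apart from a subset of measure $O(\eps^{3/2}\sqrt{\min(\eps n,\log n)})$. This is sharp at every scale from $\eps=1/(3n)$ upwards. In particular, stability holds down to density $n^{-3/4}\sqrt{\log n}$ and no further. We also find the asymptotic threshold for exact containment in a Crane set, and we show that boundedly many Crane sets essentially cover any product-free set of density at least $n^{-1+\delta}$. The main new tool is a structure theorem for product-free triples that remains valid at density $n^{-1}\log^{O(1)}n$.
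\end{abstract}

\section{Introduction}

A set in a group is \emph{product-free} if it contains no $a,b,c$ with $ab=c$. In the alternating group $A_n$, a construction of Kedlaya \cite{Ked} and Crane gives the product-free sets
\[
F^x_I=\{\pi\in A_n:\ \pi(x)\in I,\ \pi(I)\cap I=\es\},\qquad x\notin I.
\]
We call these sets and their inverses \emph{Crane sets}. Let $\mu$ be the uniform measure on $A_n$, and let $M_n\sim(2en)^{-1/2}$ be the largest measure of a Crane set. After upper bounds of Gowers \cite{Gow} and Eberhard \cite{Eb}, Keevash, Lifshitz and Minzer \cite{KLM} proved that for large $n$ every largest product-free set is a Crane set.

We determine how this conclusion degrades as the set gets smaller. Let $\dist(A)$ be the minimum of $\mu(A\setminus F)$ over all Crane sets $F$. The main theorem of \cite{KLM} is the case $\eps=0$ of the following result.

\begin{thm}\label{main}
Let $n$ be sufficiently large and $0\le\eps\le M_n$. Every product-free $A\subseteq A_n$ with $\mu(A)\ge M_n-\eps$ satisfies
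\[
\dist(A)=O\Big(\eps^{3/2}\sqrt{\min(\eps n,\log n)}\Big).
\]
For every $\eps\in[\frac1{3n},M_n]$ this bound is attained up to an absolute constant factor.
\end{thm}

\subsection{99\% stability}

To our knowledge, the best previous bounds are those of \cite[Theorem 6.3 and Lemma 6.7]{KLM}. They give $\dist(A)\le n^{-2/3}\log^{O(1)}n$ in general, and $\eps n^{-1/6}\log^{O(1)}n$ near the maximum. The case $\eps=M_n$ of Theorem \ref{main} identifies the density at which stability breaks down.

\begin{thm}\label{global}
Every product-free $A\subseteq A_n$ has $\dist(A)=O(n^{-3/4}\sqrt{\log n})$. For large $n$ there is a product-free $A$ for which $\mu(A)$ and $\dist(A)$ are both $\Theta(n^{-3/4}\sqrt{\log n})$.
\end{thm}

At the other end of the range, \cite[Theorem 1.3]{KLM} gives containment in a Crane set when $\eps<c/n$, with $c=e^{-9000}$. We find the best constant, and also a second transition.

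\begin{thm}\label{thresholds}
Fix $\Delta\ge0$. Let $s_n$ be the maximum of $\dist(A)$ over product-free $A\subseteq A_n$ with $\mu(A)\ge M_n-\Delta/n$. For large $n$ the following hold.
\begin{enumerate}
\item If $\Delta<\frac1{2e}$ then $s_n=0$.
\item If $\frac1{2e}<\Delta<\frac1{2\sqrt e}$ then $0<s_n\le n^{-\omega(1)}$.
\item If $\Delta>\frac1{2\sqrt e}$ then $s_n=\Theta(n^{-3/2})$.
\end{enumerate}
\end{thm}

\subsection{Sparser sets}

For sparser product-free sets, the 1\% stability theorems of \cite{KLM} and of Keevash and Lifshitz \cite{KL} give a density increment on a coset of a pointwise stabiliser. Down to density $n^{-1+o(1)}$ we can describe almost all of the set. We say that $F^x_I$ has \emph{centre} $x^+$ and that its inverse has centre $x^-$.

\begin{thm}\label{cover}
Fix $r\ge1$. Every product-free $A\subseteq A_n$ is covered, up to measure
\[
n^{-1+2^{-r-1}+o(1)},
\]
by at most $r(2^r-1)$ Crane sets with at most $r$ distinct centres. The exponent cannot be lowered, even if $n^{o(1)}$ Crane sets with at most $r$ centres are allowed.
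\end{thm}

Density $1/n$ is the limit for any such description. There are product-free sets of measure $\Theta(1/n)$ of which each Crane set contains only a proportion $O(n^{-0.4})$; see Section \ref{sec:ex}.

\subsection{Product-free triples}

A triple $(A,B,C)$ is \emph{product-free} if $AB\cap C=\es$. Write $Ax=\{a(x):a\in A\}$. All of the above rests on the following theorem.

\begin{thm}\label{triple}
There is an absolute constant $k_0$ such that the following holds for large $n$ and $K=\log^{k_0}n$. Let $(A,B,C)$ be a product-free triple in $A_n$ whose sets have measure at least $K/n$. Then there are $x\in[n]$ and subsets $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$, each of relative size at least $1/K$, such that
\[
\min\big(|B'x||C'x|,\ |A'^{-1}x||C'^{-1}x|,\ |A'x||B'^{-1}x|\big)\le Kn.
\]
\end{thm}

\subsection{Techniques}

The arguments of \cite{Eb,KLM} reduce the count of products to its linear term. The trace bound justifies this only above density $n^{-2/3}$. We instead view a solution of $ab=c$ as a triangle factor in a tripartite graph. We split each set into cells that are pseudorandom once a few edges are fixed, and complete those edges to disjoint triangles at random. A lower tail estimate shows that the cells stay dense, unless the conclusion of Theorem \ref{triple} holds. The splitting is a form of spread approximation \cite{KZ}, iterated as in the strong regularity lemma \cite{AFKS}.

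Theorem \ref{triple} places a product-free set in a few stars $\{\pi:\pi^{\pm1}(x)\in I\}$. Within one star we track the pair $(\pi^{-1}(x),\pi(x))$. This reveals the competition between two kinds of error that produces $n^{-3/4}\sqrt{\log n}$. The use of compatible restrictions, and the plan of bootstrapping by comparing $A\setminus F$ with $F\setminus A$, come from \cite{KLM}. We use two mixing estimates from that paper, but not its extremal or stability theorems.

\subsection{Organisation of the paper}

Section \ref{sec:pre} collects tools, and Section \ref{sec:triple} proves Theorem \ref{triple}. The upper bounds in Theorems \ref{global} and \ref{cover} are proved in Section \ref{sec:star}, and those in Theorems \ref{main} and \ref{thresholds} in Section \ref{sec:boot}. Section \ref{sec:ex} gives the matching constructions.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and restrictions}

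Throughout, $n\to\infty$, and \emph{whp} means with probability $1-o(1)$. We view a permutation as a perfect matching between vertices $i^+$ and $j^-$, with edges $i\to j=\pi(i)$. Put $\pi[x^+]=\pi(x)$ and $\pi[x^-]=\pi^{-1}(x)$. For a vertex $p$ and a nonempty set $A$, let
\[
A[p]=\{a[p]:a\in A\},\qquad u_A(p)=\log_n(n/|A[p]|).
\]
For a matching $w$, let
\[
U_w=\{\pi\in A_n:w\subseteq\pi\},\qquad A_w=A\cap U_w,\qquad d_A(w)=|A_w|/|U_w|.
\]
If $|w|\le n-2$ then $\mu(U_w)=1/(n)_{|w|}$, where $(n)_k$ is the falling factorial. We call $A$ \emph{$(t,L)$-global} if $d_A(w)\le L\mu(A)$ whenever $|w|\le t$.

Matchings $w_1,w_2,w_3$ of size $t$ are \emph{compatible} if the domain of $w_1$ is the image of $w_2$ and $w_1\circ w_2=w_3$. In that case $U_{w_1}=gH$, $U_{w_2}=Hg'$ and $U_{w_3}=gHg'$ for some $g,g'$, where $H\cong A_{n-t}$ is the pointwise stabiliser of the domain of $w_1$. Translation preserves products and only relabels the vertices on each side. So every statement about triples in $A_{n-t}$ applies to compatible restrictions.

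\subsection{Mixing and hypercontractivity}

We quote the following results. Numbering in \cite{FKLM,KLM} refers to the arXiv versions.

\begin{thm}\label{mix}
There are absolute constants $C_0,d_0$ such that the following hold for large $n$ and nonempty $A,B,C\subseteq A_n$ of measures $\alpha,\beta,\gamma$.
\begin{enumerate}
\item \textup{(\cite{Gow,BNP})} $\big|\Pr_{a\in A,b\in B}[ab\in C]-\gamma\big|\le\sqrt{\gamma/((n-1)\alpha\beta)}$. In particular, a product-free triple has $\alpha\beta\gamma\le1/(n-1)$.
\item \textup{(\cite[Lemma 3.8]{KLM}, refining \cite{Eb})} If $n\beta\gamma\ge C_0\log^{C_0}(2/\alpha)$, and likewise for all permutations of $\alpha,\beta,\gamma$, then $AB\cap C\ne\es$.
\item \textup{(\cite[Theorem 2.11]{KLM})} If $A,B,C$ are $(d_0,n^{1/5})$-global and $\alpha,\beta,\gamma\ge n^{-2}$, then $AB\cap C\neq\es$.
\end{enumerate}
\end{thm}

A function on $S_n$ has \emph{degree at most $d$} if it is a linear combination of the indicators $1_{w\subseteq\pi}$ with $|w|\le d$. The level-$d$ inequality of Filmus, Kindler, Lifshitz and Minzer \cite[Theorem 1.7]{FKLM}, with Cauchy--Schwarz, gives the following.

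\begin{thm}\label{leveld}
Fix $d$. If $B\subseteq A_n$ is $(2d,2)$-global with $\mu(B)\ge n^{-4}$, and $h$ has degree at most $d$, then $|\E_{b\in B}h(b)|\le(\log n)^{O_d(1)}\|h\|_{L^2(S_n)}$.
\end{thm}

\subsection{Counting lemmas}

\begin{lem}\label{budget}
For $P\subseteq A_n$ and distinct vertices $p_1,\dots,p_k$ with $k\le\log n$,
\[
\mu(P)\le \frac{k^2}n+2\prod_{l}\frac{|P[p_l]|}n .
\]
In particular, if $\mu(P)\ge n^{-c-o(1)}$ for a fixed $c<1$, then $\sum_l u_P(p_l)\le c+o(1)$.
\end{lem}
\begin{proof}
An element of $P$ either matches two of the $p_l$ to each other, or contains one of at most $\prod_l|P[p_l]|$ matchings of size $k$.
\end{proof}

\begin{lem}\label{avoid}
Let $Z$ be a set of edges covering $o(n)$ vertices. Let $w$ be a matching of bounded size with no edge in $Z$. Then
\[
\Pr_{\pi\in U_w}[\pi\cap Z=\es]=\exp\big(-(1+o(1))|Z|/n+o(1)\big).
\]
\end{lem}
\begin{proof}
Deleting the vertices of $w$ removes $o(n)$ edges of $Z$, so we may take $w=\es$. Exchanging the images of two uncovered points shows that we may work in $S_n$.

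Let $\pi$ be uniform among permutations avoiding some $Z'\subseteq Z$, and let $i\to j$ be an edge outside $Z'$. If $\pi(i)=j$, then for $(1-o(1))n$ points $i'$, exchanging the images of $i$ and $i'$ gives a permutation that still avoids $Z'$. Each $\pi'$ avoiding $Z'$ with $\pi'(i)\ne j$ arises at most once, and it does arise if $\pi'(i)^-$ is not covered by $Z$. Hence $\Pr[\pi(i)=j]\le(1+o(1))/n$ for all $j$. It follows that $\pi(i)^-$ is whp uncovered, and so $\Pr[\pi(i)=j]=(1+o(1))/n$. Now forbid the edges of $Z$ one at a time.
\end{proof}

With $m=|I|$, we have $\mu(F^x_I)\le2e^{-m^2/n}$ always, and $\mu(F^x_I)=\frac mn e^{-(1+o(1))m^2/n+o(1)}$ for $m=o(n)$. Thus $\mu(F^x_I)\sim M_n$ if and only if $m\sim\sqrt{n/2}$. Also, a Crane set $F$ with centre $q$ has either $|F[q]|\le n^{0.6}$ or $\mu(F)=n^{-\omega(1)}$. So for boundedly many distinct vertices $p_l\neq q$, Lemma \ref{budget} gives
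\begin{equation}\label{other}
\mu(P\cap F)=O\Big(\frac1n+n^{-0.4}\prod_l\frac{|P[p_l]|}{n}\Big).
\end{equation}

The next lemma uses the permanent inequality of Carlen, Lieb and Loss \cite{CLL}, which Eberhard \cite{Eb} first applied to this problem.

\begin{lem}\label{light}
For nonempty $B\subseteq A_n$, at most $6n\log(2/\mu(B))$ edges $i\to j$ satisfy $d_B(i\to j)\le\mu(B)/4$.
\end{lem}
\begin{proof}
Let $Z$ be the set of these edges, so that $\E_{b\in B}|b\cap Z|\le|Z|/4n$. The inequality of \cite{CLL} states that $\E_{\pi\in S_n}\prod_if_i(\pi(i))\le\prod_i(\E_jf_i(j)^2)^{1/2}$. Together with Jensen's inequality it gives
\[
\tfrac12\mu(B)e^{-|Z|/4n}\le\E_{\pi\in S_n}e^{-|\pi\cap Z|}\le e^{-(1-e^{-2})|Z|/2n}.
\]
Finally, $(1-e^{-2})/2-1/4>1/6$.
\end{proof}

\begin{lem}\label{images}
Let $|I|=m\sim\sqrt{n/2}$. Let $a,b$ be independent and uniform in subsets of $A_n$ of measure $n^{-O(1)}$.
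\begin{enumerate}
\item For $f:[n]\to[0,\infty)$ we have $\E\sum_{z\in a(I)}f(z)\le1.1\frac mn\sum_zf(z)+O(\log n)\max f$.
\item If $\Pr[z\in b(I)]\le\eta$ for all $z$, then $\E|a(I)\cap b(I)|\le0.55+o(1)+O(\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Hypergeometric exponential moments are at most the binomial ones \cite{Hoe}. So for $W\subseteq[n]$ and $t>0$, Jensen's inequality gives
\begin{equation}\label{mgf}
t\,\E|a(I)\cap W|\le(e^t-1)m|W|/n+O(\log n).
\end{equation}
Taking $t=0.1$ shows that $\sum_z(\Pr[z\in a(I)]-1.1m/n)_+=O(\log n)$, which implies (1).

For (2), let $f(z)=\Pr[z\in b(I)]$ and $W=\{z:f(z)>n^{-1/4}\}$. Applying (1) to $b$ and $1_W$ gives $|W|\le n^{1/3}$. By \eqref{mgf} with $t=\frac16\log n$, the points of $W$ contribute $O(\eta)$ to $\E\sum_{z\in a(I)}f(z)$. By (1), the other points contribute at most $1.1m^2/n+o(1)$.
\end{proof}

\section{The structure of product-free triples}\label{sec:triple}

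This section proves Theorem \ref{triple}. We first show that a well spread random restriction rarely lowers the density of a set by much. We then split the three sets into global cells and restrict to a random family of triangles.

\subsection{Random restrictions}

The following lemma makes no globalness assumption.

\begin{lem}\label{random}
Fix $d$. Let $B\subseteq A_n$ with $\mu(B)\ge n^{-2}$, and let $1/n\le\kappa\le1$. Let $\nu$ be a measure of total mass at most $1$ on matchings of size at most $d$. Suppose that $\nu\{w:w\supseteq v\}\le\kappa n^{-|v|}$ for every nonempty matching $v$. Then
\[
\nu\{w:d_B(w)<\mu(B)/4\}\le\sqrt\kappa\,(\log n)^{O_d(1)}.
\]
\end{lem}
\begin{proof}
Call a quantity \emph{small} if it is at most $\sqrt\kappa(\log n)^{O_d(1)}$. First let $B$ be $(2d,2)$-global, of measure at least $n^{-4}$. Let $\mathcal W=\{w:d_B(w)<\mu(B)/2\}$, $\xi=\nu(\mathcal W)$ and
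\[
h(\pi)=\sum_{w\in\mathcal W}\nu(w)(n)_{|w|}1_{w\subseteq\pi}.
\]
Then $\E_{S_n}h=\xi$ and $\E_Bh\le\xi/2$. Moreover,
\[
\E_{S_n}h^2\le(1+O_d(1/n))\sum_{w,w'\in\mathcal W}\nu(w)\nu(w')n^{|w\cap w'|}\le(1+O_d(1/n))(\xi^2+2^d\kappa).
\]
So $\|h-\xi\|_2^2=O_d(\kappa)$, and Theorem \ref{leveld} applied to $h-\xi$ shows that $\xi$ is small.

For general $B$, remove parts as follows until the remainder $B^*$ has $|B^*|<|B|/n$. Start with $s=\es$. While adding at most $2d$ edges to $s$ can more than double $d_{B^*}(s)$, add them. Then remove $P=B^*_s$. Each part has $|s|=O_d(\log n)$, and is $(2d,2)$-global inside $U_s$ with density at least $n^{-3}$.

For a given part, the matchings sharing a vertex with $s$ have $\nu$-measure at most $2|s|\kappa$. By the first case applied inside $U_s$, all $w$ outside a set of small measure therefore satisfy $|P_w|\ge|P|/(2(n)_{|w|})$. By Markov's inequality, all $w$ outside a set of small measure satisfy this for parts making up at least half of $B$. For these $w$ we have $d_B(w)\ge\mu(B)/4$.
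\end{proof}

\subsection{Global cells}

\begin{lem}\label{cells}
Let $E_1,E_2,E_3\subseteq A_n$ have measure at least $1/n$. There is $t=O(1)$ such that at least half of each $E_i$ can be partitioned into cells with the following property. Each cell $P$ has a \emph{root} $s$, a matching with $|s|\le t$ and $P\subseteq U_s$, such that $d_P(s)\ge1/(100n)$ and
\[
d_P(w)\le100n^{1/20}d_P(s)\qquad\text{for all }w\supseteq s\text{ with }|w|\le3t+d_0.
\]
\end{lem}
\begin{proof}
Let $t_0=0$ and $t_j=3t_{j-1}+d_0$. Initially each $E_i$ is one cell with empty root. The \emph{level} of a cell is the value of $d_P(s)$ when it is created. In round $j$ we treat each cell $P$ present at the start of the round. While some $w\supseteq s$ with $|w|\le t_j$ has $d_P(w)$ greater than $n^{1/20}$ times the level of $P$, we move $P_w$ into a new cell with root $w$.

Levels lie in $[1/n,1]$, so each element moves at most $20$ times. Hence in some round $j\le240$ at most a quarter of each $E_i$ moves. Stop after this round, put $t=t_{j-1}$, and discard the cells created in it. Also discard the cells that have shrunk below $1/100$ of their initial size. Each element has belonged to at most $21$ cells, so this second step loses at most $0.21|E_i|$ elements of $E_i$. The remaining cells are as required.
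\end{proof}

\subsection{Completing the roots to triangles}

\begin{proof}[Proof of Theorem \ref{triple}]
Let $Q=K^{1/4}$, with $k_0$ sufficiently large. Put $(E_1,E_2,E_3)=(B,A,C^{-1})$, so that $a_3a_2a_1=1$ has no solution with $a_i\in E_i$. Take three copies $V_0,V_1,V_2$ of $[n]$, with indices modulo $3$, and regard elements of $E_i$ as matchings from $V_{i-1}$ to $V_i$.

Apply Lemma \ref{cells}. Choose $a_1,a_2,a_3$ independently, with $a_i$ uniform in the union of the cells of $E_i$. Let $P_i$ be its cell and $s_i$ the root. For every matching $v$,
\begin{equation}\label{spread}
\Pr[v\subseteq a_i]\le\frac{2n}{K}\mu(U_v).
\end{equation}
For an edge $f$, let $\varphi(f)\le2/K$ be the probability that $f$ lies in $\Gamma=a_1\cup a_2\cup a_3$. Let $X$ be the set of vertices covered by $s_1\cup s_2\cup s_3$ with probability at least $1/Q$. Then $|X|\le6tQ$. Call a vertex \emph{narrow} if the two edges $f,f'$ of $\Gamma$ at it satisfy $\varphi(f)\varphi(f')\ge1/(Q^2n)$.

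Suppose that some $x\in X$ is narrow with probability at least $Q^{-2}$. Dyadic pigeonholing gives $\xi,\xi'$ with $\xi\xi'\ge1/(4Q^2n)$ such that each of the events $\varphi(f)\ge\xi$ and $\varphi(f')\ge\xi'$ has probability $\Omega(Q^{-2}\log^{-2}n)\ge2/K$. These events allow at most $1/\xi$ and $1/\xi'$ choices for $f$ and $f'$. They therefore define the required subsets, the three alternatives corresponding to $x\in V_0$, $V_2$ and $V_1$. So we may assume that whp no vertex of $X$ is narrow. We will then find a solution of $a_3a_2a_1=1$, which is a contradiction.

\medskip\noindent\emph{The triangles.}
Let $X'$ be the set of vertices of $X$ covered by $s_1\cup s_2\cup s_3$. For each $x\in X'$, take the triangle spanned by the two edges of $\Gamma$ at $x$, and call $x$ its \emph{hub}. For each root edge with no end in $X$, form a \emph{free} triangle by adding an independent uniform vertex of the third class. There are at most $3t$ triangles, and they contain all the root edges.

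Let $N_i$ be the set of $a_i$-neighbours of $X$, and let $R_i$ be the set of vertices of $s_i$ outside $X$. A given vertex lies in $N_i$ with probability $O(Q/K)$, and in $R_i$ with probability at most $1/Q$. Also $|N_i|=O(Q)$ and $|R_i|=O(1)$. By independence, with probability $1-O(Q^2/K+1/Q+Q/n)$ the four sets $X$ and $N_i\cup R_i$ ($i=1,2,3$) are pairwise disjoint, and the added vertices are distinct and lie outside them. In that case the triangles are disjoint. Indeed, a vertex of $X$ can only be a hub, and a triangle through a vertex of $N_i\cup R_i$ is determined by the edge of $a_i$ at that vertex.

Let $w_i$ be the set of triangle edges between $V_{i-1}$ and $V_i$. We claim that whp
\begin{equation}\label{survive}
d_{P_i}(w_i)\ge d_{P_i}(s_i)/(9\log n)\qquad(i=1,2,3).
\end{equation}
Given this, the restrictions $(P_i)_{w_i}$ have density at least $1/(900n\log n)$ and are $(d_0,900n^{1/20}\log n)$-global. The matchings $w_2,w_1,w_3^{-1}$ are compatible, so Theorem \ref{mix}(3) gives the required solution.

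\medskip\noindent\emph{The new edges are spread.}
Fix $i$ and write $w_i=u\cup z$. Here $u$ consists of $s_i$ and the edges of $a_i$ at $X'$. The set $z$ consists of the edges opposite to hubs in $V_{i+1}$, and one edge from each free triangle on an edge of $s_j$ with $j\ne i$. Note that $z$ is independent of $a_i$. Let $\nu$ be the law of $z$, restricted to the event that $z$ is a matching and no vertex of $X\cap V_{i+1}$ is narrow. This event does not involve $a_i$ either. We show that
\begin{equation}\label{zspread}
\nu\{z:z\supseteq v\}=O(n^{-|v|}/Q)\qquad\text{for }v\neq\es.
\end{equation}
There are $O(1)$ ways to specify which edges of $v$ are opposite to hubs; say there are $k$ of them. Given the $a_j$, the added vertices produce the other edges with probability $O(n^{k-|v|})$. It therefore suffices to bound the probability of the required event on the $a_j$ by $O(n^{-k}/Q)$.
\begin{itemize}
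\item If $k=0$, a vertex of $v$ must lie in some $R_j$. This has probability $O(1/Q)$.
\item If $k=1$, summing over the hub, which is not narrow, gives at most $|X|/(Q^2n)$.
\item If $k\ge2$, each choice of hubs prescribes $k$ edges in each of two independent permutations. By \eqref{spread} the probability is $O(Q^kn^{2-2k}/K^2)=O(n^{-k}/Q)$.
\end{itemize}

\noindent\emph{Proof of \eqref{survive}.}
Write $P=P_i$ and $s=s_i$. Let $u^*\supseteq u$ consist of $s$ and the edges of $a_i$ at all of $X$. Given $P$, the sets $U_{u^*}$ for the possible values of $u^*$ are disjoint subsets of $U_s$. So whp $d_P(u^*)\ge d_P(s)/\log n$. Whp $z$ shares no vertex with $u^*$, by the disjointness shown above. As $z$ is independent of $(P,u^*)$, we can use \eqref{zspread} and Lemma \ref{random} inside $U_{u^*}$. For large $k_0$ they show that whp
\begin{equation}\label{fine}
|P_{u^*\cup z}|\ge\tfrac14n^{-|z|}|P_{u^*}|.
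\end{equation}
Now condition on $P$, on the $a_j$ with $j\ne i$, and on $z$. This fixes $X'$ and leaves $a_i$ uniform in $P$. As before, whp $d_P(u)\ge d_P(s)/\log n$. Condition also on $u$, so that $a_i$ is uniform in $P_u$. By Markov's inequality, whp \eqref{fine} has conditional probability at least $1/2$. Summing \eqref{fine} over the corresponding values of $u^*$ gives $|P_{u\cup z}|\ge\frac18n^{-|z|}|P_u|$. Hence $d_P(w_i)\ge d_P(u)/9$, which proves \eqref{survive}.
\end{proof}

\section{Star structure}\label{sec:star}

\subsection{Goals of this section}

We deduce the upper bounds in Theorems \ref{global} and \ref{cover} from two propositions. The first treats a product-free set inside one star, and the second reduces to that case.

\begin{prop}\label{onestar}
Let $B\subseteq A_n$ be product-free, with $|B[q]|\le n^{1/2+o(1)}$ for some vertex $q$.
\begin{enumerate}
\item $\dist(B)=O(n^{-3/4}\sqrt{\log n})$.
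\item For fixed $r$, some $2^r-1$ Crane sets with centre $q$ cover $B$ up to measure $n^{-1+2^{-r-1}+o(1)}$.
\item For every vertex $p\ne q$ we have $\mu(B)\le O(|B[p]|n^{-3/2})+n^{-5/6+o(1)}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{pieces}
Fix $\delta\in(0,1)$. Every product-free $A\subseteq A_n$ can be partitioned into a set of measure at most $n^{-1+\delta}$ and $n^{o(1)}$ pieces $P$, each with a vertex $c_P$ called its centre, so that the numbers $v_P=\log_n|P[c_P]|$ satisfy the following.
\begin{enumerate}
\item $v_P\le1/2+o(1)$.
\item If $c_P\ne c_Q$ and $v_P\le v_Q$, then $|P[c_P]|\,|Q[c_P]|\le n^{1+o(1)}$.
\item If $k\ge0$ is fixed, the pieces $P_1,\dots,P_k,Q$ have distinct centres, and $v_{P_l}\le v_Q$ for all $l$, then $v_Q\ge\delta+\sum_lv_{P_l}-o(1)$.
\end{enumerate}
\end{prop}

\subsection{A single star}

Call $(\sigma,\rho)$ \emph{admissible} if the measures $\sigma,\rho,\rho$ satisfy the hypothesis of Theorem \ref{mix}(2) in $A_{n-2}$. Given $B$, $x$ and $i,j\ne x$, put
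\[
J_i=\{z\ne x:d_B(z\to x,\,x\to i)\ge\rho\},\qquad N_{ij}=\{h\ne j:d_B(x\to h,\,i\to j)\ge\sigma\}.
\]

\begin{lem}\label{twostep}
If $B$ is product-free, $(\sigma,\rho)$ is admissible and $d_B(x\to j)\ge4\rho$, then $|J_i||N_{ij}|=O(n\log n)$.
\end{lem}
\begin{proof}
Let $z\in J_i$ and $h\in N_{ij}$. The matchings $\{x\to h,i\to j\}$, $\{z\to x,x\to i\}$ and $\{z\to h,x\to j\}$ are compatible. Hence $d_B(z\to h,x\to j)<\rho\le d_B(x\to j)/4$. Now apply Lemma \ref{light} inside $U_{x\to j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onestar}]
By inversion we may take $q=x^+$. Choose an admissible pair with $\sigma=\rho=n^{-1/2}\log^{O(1)}n$, and let $S=\{i:d_B(x\to i)\ge4\rho\}$. Then $|S|\le n^{1/2+o(1)}$, and $x\notin S$ by Theorem \ref{mix}(2). Write $\theta_i=|J_i|/n$. Call $a\in B$ \emph{typical} if
\begin{itemize}
\item $a(x)\in S$ and $a^{-1}(x)\in J_{a(x)}$, and
\item $a(x)\in N_{ij}$ whenever $i,j\in S$ and $a(i)=j$.
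\end{itemize}
The other elements have measure $O(\rho|Bx|/n+\sigma|S|^3/n^2)\le n^{-1+o(1)}$. For any $\theta$, counting the pairs $(a^{-1}(x),a(x))$ gives
\begin{equation}\label{drop}
\mu\{a\text{ typical}:\theta_{a(x)}\le\theta\}\le\theta n^{-1/2+o(1)}.
\end{equation}

Let $p\ne x^+$ be a vertex, and let $W_h$ ($h\in S$) be sets of size at most $\kappa n$. Let $E$ be the set of typical $a$ with $a[p]\in W_{a(x)}$. If $T\subseteq S$ and $\theta_i\ge\theta$ for all $i\in T$, then
\begin{equation}\label{keep}
\mu\{a\in E:a(T)\cap T\neq\es\}\le O\Big(\frac{\kappa|T|^2\log n}{\theta n^2}\Big)+n^{-1+o(1)}.
\end{equation}
Indeed, such an $a$ contains a matching $\{x\to h,i\to j\}$ with $i,j\in T$ and $h\in N_{ij}\cap S$. By Lemma \ref{twostep} there are $O(|T|^2\theta^{-1}\log n)$ such matchings. Each one that does not cover $p$ contributes $O(\kappa n^{-2})$. Only $O(|S|^2)$ of them cover $p$, and each of those contributes $O(n^{-2})$.

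Next let $S_0=\{i\in S:\theta_i\ge n^{-1/3}\}$ and $\lambda=\max(1,|S_0|^2/n)=n^{o(1)}$. We claim that
\begin{equation}\label{side}
\mu(E)\le O(\kappa n^{-1/2}/\lambda)+n^{-5/6+o(1)}.
\end{equation}
By \eqref{drop}, the elements with $a(x)\notin S_0$ contribute at most $n^{-5/6+o(1)}$. By \eqref{keep}, those with $a(S_0)\cap S_0\ne\es$ contribute at most $\kappa n^{-2/3+o(1)}+n^{-1+o(1)}$. Those matching $x^+$ to $p$ contribute at most $1/n$. Every other element contains one of at most $\kappa n|S_0|$ matchings of size two and avoids $S_0\times S_0$. By Lemma \ref{avoid}, these contribute $O(\kappa n^{-1/2}\sqrt\lambda e^{-\lambda/2})$. This proves \eqref{side}. Taking $W_h=B[p]$ gives (3).

For (1), put $\theta=\lambda n^{-1/4}\sqrt{\log n}$ and $I=\{i\in S:\theta_i\ge\theta\}\subseteq S_0$. Apply \eqref{side} with $p=x^-$ and $\kappa=\theta$, taking $W_h=J_h$ for $h\notin I$ and $W_h=\es$ for $h\in I$. Apply \eqref{keep} with $T=I$ and $W_h=[n]$. Together these give
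\[
\mu(B\setminus F^x_I)\le O\Big(\frac{\theta}{\lambda\sqrt n}+\frac{\lambda\log n}{\theta n}\Big)+n^{-5/6+o(1)}=O(n^{-3/4}\sqrt{\log n}).
\]

For (2), let $\eta=2^{-r-1}$ and $T_l=\{i\in S:n^{-l\eta}<\theta_i\le n^{-(l-1)\eta}\}$ for $1\le l<2^r$. By \eqref{drop}, typical elements with $a(x)$ in no $T_l$ have measure at most $n^{-1+\eta+o(1)}$. Now apply \eqref{keep} with $T=T_l$ and $p=x^-$, taking $W_h=J_h$ for $h\in T_l$ and $W_h=\es$ otherwise. It gives the same bound for typical $a\notin F^x_{T_l}$ with $a(x)\in T_l$.
\end{proof}

\subsection{Finding the centres}

\begin{proof}[Proof of Proposition \ref{pieces}]
Let $K$ be as in Theorem \ref{triple}, and let $L=\exp((\log n)^{2/3})$. Call $P$ \emph{regular} if $|P'[p]|\ge|P[p]|/L$ for every vertex $p$ and every $P'\subseteq P$ with $|P'|\ge|P|/K$.

Any set of measure at least $n^{-1+\delta}$ has a regular subset of relative size at least $1/L$. To see this, repeatedly pass to a subset $P'$ witnessing irregularity. Let $k=\lceil(\log n)^{1/3}\rceil$, so that $K^k\le L$ and $L^k\ge n$. After $k$ steps the measure would be at least $n^{-1+\delta}/L$, yet at most $k^2/n+2L^{-k}$ by Lemma \ref{budget}. So the process stops earlier.

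Remove such subsets from $A$ until the remainder has measure below $n^{-1+\delta}$. This gives $O(L\log n)$ regular pieces, each of measure at least $n^{-1+\delta-o(1)}$. By Lemma \ref{budget}, for every piece $P$ and every bounded set of vertices,
\begin{equation}\label{sum}
\textstyle\sum_pu_P(p)\le1-\delta+o(1).
\end{equation}
For any pieces $P,Q$, apply Theorem \ref{triple} to $(Q,Q,P)$. By regularity we may replace the subsets by the whole pieces, losing a factor $L^2$. The third alternative then contradicts \eqref{sum} for $Q$. So there is a vertex $p$ with
\begin{equation}\label{pair}
u_P(p)+u_Q(p)\ge1-o(1).
\end{equation}
Let $c_P$ maximise $u_P$, so that $u_P(c_P)=1-v_P$. Taking $Q=P$ gives (1).

In the setting of (2), suppose that $p\neq c_P$ in \eqref{pair}. Then $u_P(p)\le v_P-\delta+o(1)$ by \eqref{sum}, while $u_Q(p)\le1-v_Q\le1-v_P$. This is a contradiction, so $p=c_P$, proving (2). Equivalently, $u_Q(c_P)\ge v_P-o(1)$. Substituting this in \eqref{sum} for $Q$ gives (3).
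\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{cover}]
Apply Proposition \ref{pieces} with $\delta>2^{-r-1}$. Suppose that $r+1$ pieces have distinct centres, and list them in increasing order of $v_P$. By (3) and induction, the $l$th has $v_P\ge2^{l-1}\delta-o(1)$. The last one contradicts (1). So there are at most $r$ centres. The union $B$ of the pieces with a given centre $q$ has $|B[q]|\le n^{1/2+o(1)}$, so Proposition \ref{onestar}(2) applies to it. Finally, let $\delta$ decrease to $2^{-r-1}$.
\end{proof}

\subsection{Two stars cannot both be large}

\begin{proof}[Proof of the upper bound in Theorem \ref{global}]
Apply Proposition \ref{pieces} with $\delta=1/5$. As just shown, there are at most two centres. By Proposition \ref{onestar}(1) we may assume that there are exactly two. After inverting if necessary, let $x^+$ be the centre of a piece with least $v_P$, and let $q$ be the other centre. Let $B$ and $B'$ be the unions of the pieces with centres $x^+$ and $q$. It suffices to show that one of them has measure $O(n^{-3/4}\sqrt{\log n})$, since Proposition \ref{onestar}(1) applies to the other. We may assume that both have measure at least $n^{-3/4}$.

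By Proposition \ref{pieces}(3), each piece $Q\subseteq B'$ has $v_Q\ge2/5-o(1)$. A piece $P\subseteq B$ with $v_P\ge v_Q$ would then have $v_P\ge3/5-o(1)$, which is impossible. So Proposition \ref{pieces}(2) applies to all pairs $P\subseteq B$, $Q\subseteq B'$, and gives $|Bx||B'x|\le n^{1+o(1)}$. We also have $\mu(B)\le|Bx|/n$, and $\mu(B')=O(|B'x|n^{-3/2})$ by Proposition \ref{onestar}(3). Hence $|Bx|=n^{1/4+o(1)}$ and $|B'x|=n^{3/4+o(1)}$.

Write $q=y^\pm$, and let
\[
I=\Big\{i\ne y:d_B(x\to i)\ge\frac{n\mu(B)}{2|Bx|}\Big\},\qquad J=\Big\{j\ne y:d_{B'}(x\to j)\ge\frac{n\mu(B')}{2|B'x|}\Big\}.
\]
At least a third of $B$ sends $x$ into $I$, and at least a third of $B'$ sends $x$ into $J$. Using Proposition \ref{onestar}(3) again, we get
\begin{equation}\label{IJ}
\mu(B)\mu(B')=O(|I||J|n^{-5/2}).
\end{equation}

We claim that $d_{B'}(j\to i)\le\mu(B')/4$ for all $j\in J$ and $i\in I$. Otherwise $(B'_{j\to i},B'_{x\to j},B_{x\to i})$ is a product-free triple of compatible restrictions, with densities at least $n^{-3/4-o(1)}$, $n^{-1/2-o(1)}$ and $n^{-o(1)}$. Apply Theorem \ref{triple} to it in $A_{n-1}$. We obtain two subsets, and a vertex for each, whose values of $u$ sum to at least $1-o(1)$.

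Up to $o(1)$, Lemma \ref{budget} bounds the values of $u$ for the three subsets by $3/4$, $1/2$ and $0$. So the two subsets are the first two. Their vertices then lie on opposite sides, so one of the vertices is not $q$. Both subsets have $u(q)\ge1/2-o(1)$, so away from $q$ their bounds improve to $1/4$ and $0$. The sum is thus at most $3/4+o(1)$. This contradiction proves the claim.

Lemma \ref{light} now gives $|I||J|=O(n\log n)$. By \eqref{IJ}, $\mu(B)\mu(B')=O(n^{-3/2}\log n)$, as required.
\end{proof}

\section{Bootstrapping}\label{sec:boot}

Here we prove the upper bounds in Theorems \ref{main} and \ref{thresholds}. Write $\eps=\Delta/n$. If the bound in Theorem \ref{main} failed by an unbounded factor along a sequence, then Theorem \ref{global} would force $\Delta=o(\sqrt n)$. So throughout this section $A$ is product-free, $\mu(A)\ge M_n-\Delta/n$ and $0\le\Delta=o(\sqrt n)$.

\subsection{Parameters}

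By Theorem \ref{global}, up to inversion there is $F_0=F^x_{I_0}$ with $\mu(A\setminus F_0)\le n^{-0.74}$. Hence $|I_0|\sim\sqrt{n/2}$ and $\mu(F_0\setminus A)=o(n^{-1/2})$. Define
\[
d_i=d_A(x\to i),\quad I=\{i:d_i\ge n^{-1/5}\},\quad m=|I|,\quad F=F^x_I,\quad D=F\setminus A.
\]
Here $x\notin I$ by Theorem \ref{mix}(1). Each point of $I\setminus I_0$ contributes at least $n^{-6/5}$ to $\mu(A\setminus F_0)$. Each point of $I_0\setminus I$ contributes $\Omega(1/n)$ to $\mu(F_0\setminus A)$. So $|I\triangle I_0|=o(\sqrt n)$, which gives $m\sim\sqrt{n/2}$ and $\mu(F\setminus F_0)=o(n^{-1/2})$. Thus, with $\zeta_i=d_D(x\to i)$,
\[
\Lambda:=n\mu(D)=\sum_{i\in I}\zeta_i=o(\sqrt n).
\]
Let $G=\{i\in I:\zeta_i\le1/10\}$, so that $|I\setminus G|\le10\Lambda$. Fix $R\ge2$, and call an edge $i\to j$ \emph{significant} if $d_A(i\to j)\ge n^{-R}$. Let $Y$ be the set of $y\notin I$ for which $x\to y$ is significant.

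\subsection{The cost of elements outside $F$}

An element $\tau\in A\setminus F$ forces elements into $D$ in one of two ways. All the measures below come from Lemma \ref{avoid}.

\smallskip\noindent(a) Suppose that $\tau(i)=j$ with $i,j\in I$. Then $b\mapsto\tau b$ is a bijection
\[
\{b\in F_{x\to i}:b(I)\cap\tau^{-1}(I)=\es\}\longrightarrow\{c\in F_{x\to j}:c(I)\cap\tau(I)=\es\}.
\]
These sets have measure at least $(1/e-o(1))/n$, and one of $b,\tau b$ lies in $D$.

\smallskip\noindent(b) Suppose that $\tau(x)=y\notin I$. Let
\[
F(y)=\{a\in F:y\in a(I)\},\qquad T_\tau=\{a\in F(y):a(I)\cap\tau(I)=\es\}.
\]
Then $\mu(F(y))\sim\frac1{2\sqrt e\,n}$ and $\mu(T_\tau)\ge\frac{1-o(1)}{2en}$, with asymptotic equality if $\tau(I)\cap I=\es$. The set $T_\tau$ consists exactly of those $a\in F$ for which $b=a^{-1}\tau$ lies in $F$. One of $a,b$ then lies in $D$. Note also that $b^{-1}(x)\in\tau^{-1}(I)$.

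\begin{lem}\label{one}
If $i,j\in G$ then $A_{i\to j}=\es$. If $A\not\subseteq F$ then $\Lambda\ge\frac1{2e}-o(1)$.
\end{lem}
\begin{proof}
In case (a) we get $\zeta_i+\zeta_j\ge1/e-o(1)$. This gives the first statement, and the second whenever some $\tau\in A$ has $\tau(I)\cap I\neq\es$.

Otherwise take $\tau\in A\setminus F$ and use (b). A permutation $\pi$ that occurs both as an $a$ and as a $b$ has $\pi(x)\in I$, $\pi^{-1}(y)\in I$ and $\pi^{-1}(x)\in\tau^{-1}(I)$. This is impossible if $y=x$, and has probability $O(n^{-3/2})$ if $y\neq x$. Hence $\mu(D)\ge\mu(T_\tau)-O(n^{-3/2})$.
\end{proof}

\begin{lem}\label{many}
If $i\to j$ is significant with $i,j\in I$, then $\zeta_i+\zeta_j\ge e^{-1/2}-o(1)$. If $y\in Y$, then $\mu(D\cap F(y))\sim\frac1{2\sqrt e\,n}$. Moreover, $|Y|=O(\Lambda)$.
\end{lem}
\begin{proof}
Let $\tau,\tau'$ be independent and uniform in a set $\mathcal T$ of measure at least $n^{-R-1}$. By Lemma \ref{images}(1), whp the sets $I,\tau(I),\tau'(I)$ have pairwise intersections of size $o(m)$. Put $f(\pi)=\Pr_\tau[\pi(I)\cap\tau(I)=\es]$. Let $w$ be a matching of bounded size with no edge in $I\times(I\cup\tau(I))$ for any $\tau\in\mathcal T$. For $\pi$ uniform in $U_w$ subject to $\pi(I)\cap I=\es$, Lemma \ref{avoid} gives $\E f=e^{-1/2}+o(1)$ and $\E f^2=e^{-1}+o(1)$. Hence
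\begin{equation}\label{conc}
\E|f(\pi)-e^{-1/2}|=o(1).
\end{equation}
Average (a) over $\tau\in A_{i\to j}$, using \eqref{conc} for this set and for its inverse. We get $1/e\le e^{-1/2}(\zeta_i+\zeta_j)+o(1)$, which is the first statement.

For the second, let $\mathcal T=A_{x\to y}$ and $g(z)=\mu(D_{z\to x})$. Then $g=O(n^{-3/2})$ and $\sum_zg(z)=\Lambda/n$. By (b) and Lemma \ref{images}(1),
\[
\int_{A\cap F(y)}f\,d\mu=\E_\tau\,\mu(A\cap T_\tau)\le\E_\tau\sum_{z\in\tau^{-1}(I)}g(z)=O\big((\Lambda+\log n)n^{-3/2}\big)=o(1/n).
\]
Using \eqref{conc} with $w=\{x\to h,i\to y\}$ for $h,i\in I$, we deduce that $\mu(A\cap F(y))=o(1/n)$.

Finally, take $Y'\subseteq Y$ of size $\min(|Y|,m)$, and put $N(a)=|a(I)\cap Y'|$. The second statement gives $\int_DN\,d\mu=\Omega(|Y'|/n)$. Given $a(x)\in I$, the variable $N$ is hypergeometric with mean $m|Y'|/(n-1)=O(1)$. So $\int_FN^2\,d\mu=O(|Y'|/n)$. Cauchy--Schwarz now gives $|Y'|=O(\Lambda)=o(m)$, and hence $Y'=Y$.
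\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thresholds}(1) and (2)]
The elements of $A$ with $a(x)\notin I$ have measure at most $|Y|n^{-6/5}+n^{-2}$. By Lemma \ref{one}, at most $20\Lambda m$ edges $i\to j$ in $I\times I$ are used by $A$. Each has $d_A(i\to j)=O(n^{-3/5})$, by Theorem \ref{mix}(1) applied to $(A_{i\to j},A_{x\to i},A_{x\to j})$. Therefore $\mu(A\setminus F)\le o(\Lambda/n)+n^{-2}$. Since $\mu(A)\le M_n-\Lambda/n+\mu(A\setminus F)$, we obtain
\begin{equation}\label{Lambda}
\Lambda\le(1+o(1))\Delta+o(1).
\end{equation}
If $\Delta<\frac1{2e}$ is fixed, then $A\subseteq F$ by Lemma \ref{one}. If $\Delta<\frac1{2\sqrt e}$ is fixed, then by Lemma \ref{many} the set $Y$ is empty and no edge of $I\times I$ is significant. So $\mu(A\setminus F)\le2n^{-R}$, and $R$ was arbitrary.
\end{proof}

\subsection{The optimal approximation}

It remains to prove the upper bound in Theorem \ref{main}, which includes that in Theorem \ref{thresholds}(3). We enlarge $I$ until the cost of omitting a point balances the cost of including it.

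\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Take $R=2$. We may assume that $A\not\subseteq F$. By Lemma \ref{one} and \eqref{Lambda}, we then have $\Delta\ge1/6$ and $\Lambda=O(\Delta)$. For a large absolute constant $C_1$, put
\[
\theta=C_1\sqrt{\Delta\min(\Delta,\log n)/n},\qquad I'=\{i:d_i\ge\theta\},\qquad H=I'\setminus G.
\]
Then $I\subseteq I'\subseteq I\cup Y$, so $|H|=O(\Delta)$. Also $x\notin I'$, since $d_x\le n^{-1/2}$ by Theorem \ref{global} in $A_{n-1}$. It suffices to show that $\mu(A\setminus F^x_{I'})=O(\Delta\theta/n)$.

The elements with $a(x)\notin I'$ have measure at most $|Y|\theta/n+n^{-2}=O(\Delta\theta/n)$. Every other element of $A\setminus F^x_{I'}$ contains an edge $i\to j$ with $i,j\in I'$. Insignificant edges contribute $O(n^{-2})$ in total, and edges in $G\times G$ contribute nothing. Two kinds of significant edges remain.

\medskip\noindent\emph{Edges between $H$ and $G$.}
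Let $i\in H$ and $j\in G$. Choose $a\in A_{i\to j}$ and $b\in A_{x\to i}$ uniformly and independently. Each point lies in $b(I)$ with probability at most $m/((n-1)\theta)=O(1/C_1)$. By Lemma \ref{images}(2) and Markov's inequality, $a^{-1}(I)\cap b(I)=\es$ with probability at least $1/3$. In that case $ab\in F$, and so $ab\in D_{x\to j}$. Theorem \ref{mix}(1) gives
\[
\frac13\le\zeta_j+\sqrt{\frac{\zeta_j}{(n-2)\,\theta\,d_A(i\to j)}},
\]
so $d_A(i\to j)=O(\zeta_j/(\theta n))$.

If instead $i\in G$ and $j\in H$, the same argument applies to $a^{-1}c$ with $a\in A_{i\to j}$ and $c\in A_{x\to j}$. It gives $d_A(i\to j)=O(\zeta_i/(\theta n))$. The total contribution of these edges is
\[
O\big(|H|\Lambda/(\theta n^2)\big)=O\big(\Delta^2/(\theta n^2)\big)=O(\Delta\theta/n).
\]

\noindent\emph{Edges inside $H$.}
For $i,j\in H$, the elements with $a(x)\in I'$ and $a(i)=j$ have measure $O(n^{-3/2})$. If $\Delta\le\log n$, the total is $O(\Delta^2n^{-3/2})=O(\Delta\theta/n)$.

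If $\Delta>\log n$, take $\rho=\theta/4$ and $\sigma=1/(\theta\sqrt n)$. This pair is admissible, because $\sigma\to0$, $n\rho^2=1/(16\sigma^2)$ and $n\sigma\rho=\sqrt n/4$. We use Lemma \ref{twostep} with $B=A$. Since $d_i\ge\theta$ is the average of $d_A(z\to x,x\to i)$ over $z\ne x$, we have $|J_i|\ge\theta n/2$. Hence $|N_{ij}|=O(\theta^{-1}\log n)$. The elements with $a(x)\in I'$ and $a(i)=j$ therefore have measure
\[
O\big((|N_{ij}|+\sigma|I'|)/n^2\big)=O\big(\log n/(\theta n^2)\big).
\]
The total is $O(\Delta^2\log n/(\theta n^2))=O(\Delta\theta/n)$, which completes the proof.
\end{proof}

\section{Constructions}\label{sec:ex}

This section proves all the lower bounds. Let $F=F^x_I$ have measure $M_n$, and let $m=|I|$. We estimate measures by Lemma \ref{avoid} throughout.

\subsection{The two transitions}

Fix $y\notin I\cup\{x\}$, and define $F(y)$ and $T_\tau$ as in Section \ref{sec:boot}. We first observe that a Crane set misses measure $\Omega(n^{-3/2})$ of $F\setminus F(y)$, unless it is some $F^x_W$ with $y\notin W$. For centres other than $x^+$ this follows from \eqref{other}. For $F^x_W$ with $W\cap I=\es$ it is clear. If $W$ contains $y$ and some $i\in I$, then $F^x_W$ misses all the elements with $\pi(y)=i$.

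Choose $\tau\in A_n$ with $\tau(x)=y$, $\tau^{-1}(x)\in I$ and $\tau(I)\cap I=\es$. Let
\[
A=\{\tau\}\cup\big(F\setminus(T_\tau\cup\{\tau^2\})\big).
\]
For $a,b\in F$ we have $\tau b\notin F$, as $\tau b(x)\notin I$. We have $a\tau\notin F$, as $a\tau$ sends $\tau^{-1}(x)$ into $I$. Also $ab=\tau$ forces $a\in T_\tau$. Since $1,\tau^2\notin A$, the set $A$ is product-free. Its measure is $M_n-(\frac1{2e}+o(1))/n$, and by the observation it lies in no Crane set. This completes Theorem \ref{thresholds}(2).

Next let $I^*=I\cup\{y\}$. Let $A$ consist of all $\pi\in A_n$ such that $\pi(x)\in I^*$, $\pi(I)\cap I^*=\es$, and $\pi^{-1}(x)\in I$ whenever $\pi(x)=y$. Suppose that $ab=c$ in $A$. Since $a(b(x))\in I^*$, we must have $b(x)=y$. Then $c$ sends $b^{-1}(x)\in I$ to $a(x)\in I^*$, which is impossible. So $A$ is product-free.

This set is the union of $F\setminus F(y)$ and a set of measure $\Theta(n^{-3/2})$ on which $\pi(x)=y$. Hence $\mu(A)=M_n-(\frac1{2\sqrt e}+o(1))/n$, and $\dist(A)=\Omega(n^{-3/2})$ by the observation. This completes Theorem \ref{thresholds}. As $\frac1{2\sqrt e}<\frac13$, it also shows that Theorem \ref{main} is sharp for $1/3\le\eps n\le10$.

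\subsection{Sharpness at every scale}

Let $10\le\eps n\le nM_n$, and put
\[
k=\lfloor\eps n/10\rfloor\le m/10,\qquad\ell=\min(k,\tfrac1{10}\log n),\qquad\theta=\sqrt{k\ell/n}.
\]
Choose disjoint $I_0,I_1,I_2\subseteq I$ with $|I_0|=\lceil\frac m2\sqrt{\ell/k}\rceil$ and $|I_1|=|I_2|=k$. Choose $J$ disjoint from $I\cup\{x\}$ with $|J|=\lceil\theta n\rceil$. Let $A$ consist of all $\pi\in A_n$ with $\pi(x)\in I$ that satisfy the following.
\begin{itemize}
\item If $\pi(i)=j$ with $i,j\in I$, then $\pi(x)\in I_0$, $i\in I_1$ and $j\in I_2$.
\item If $\pi(x)\in I_1$, then $\pi^{-1}(x)\in J$.
\item If $\pi(x)\in I_2$, then $\pi(J)\cap I_0=\es$.
\end{itemize}
If $ab=c$ in $A$, then $a$ sends $b(x)$ to $c(x)$. So $a(x)\in I_0$, $b(x)\in I_1$ and $c(x)\in I_2$. But then $c$ sends $b^{-1}(x)\in J$ to $a(x)\in I_0$, which is forbidden. Thus $A$ is product-free. Also $\mu(A)\ge M_n-2k/n\ge M_n-\eps$.

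We show that $\dist(A)=\Omega(k\theta/n)$, which is the order of the bound in Theorem \ref{main}. We have $d_A(x\to i)=\Omega(1)$ for $i\in I_0$, and $d_A(x\to i)=\Omega(\theta)$ for $i\in I_1$. As $|J||I_0|\le\ell n/2$, we also have $d_A(x\to i)=\Omega(e^{-\ell})=\Omega(\theta)$ for $i\in I_2$. There are three kinds of Crane set to consider.
\begin{itemize}
\item One with centre other than $x^+$ misses most of the elements with $\pi(x)\in I_0$, by \eqref{other}. These have measure $\Omega(|I_0|/n)=\Omega(k\theta/n)$.
\item If $W$ omits at least half of $I_1$ or of $I_2$, then $F^x_W$ misses measure $\Omega(k\theta/n)$.
\item Otherwise $F^x_W$ misses the elements with $\pi(x)\in I_0$ whose unique edge in $I\times I$ goes from $W\cap I_1$ to $W\cap I_2$. These have measure $\Omega(|I_0|k^2/n^2)=\Omega(k\theta/n)$.
\end{itemize}
This completes the proof of Theorem \ref{main}.

For Theorem \ref{global}, take $\eps=M_n$. Keep only the elements with $\pi(x)\in I_0$, together with a subset of $A_{x\to i}$ of density $\Theta(\theta)$ for each $i\in I_1\cup I_2$. The same lower bound on the distance applies, and the measure is now $O(n^{-3/4}\sqrt{\log n})$.

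\subsection{Several centres}

Fix $r$ and let $t=n^{2^{-r-1}}$. Choose distinct points $x_0,\dots,x_r$, and pairwise disjoint sets $I_l,J_l$ avoiding them, with $|I_l|=\lfloor t^{2^l}\rfloor$ and $|J_l|=\lfloor n/|I_l|\rfloor$ for $0\le l\le r$. Let $Z$ be the union of all $I_l\times I_l$, $I_l\times J_l$ and $J_l\times I_l$, so that $|Z|=O_r(n)$. Put
\[
P_j=\{\pi\in A_n:\ \pi\cap Z=\es,\ \ \pi(x_j)\in I_j,\ \ \pi(x_l)\in J_l\text{ for all }l<j\}.
\]
Each $P_j$ has measure $\Theta_r(t/n)$. If $b\in P_j$, $c\in P_{j'}$ and $l=\min(j,j')$, then the edge $b(x_l)\to c(x_l)$ lies in $Z$. So $\bigcup_jP_j$ is product-free.

Any $r$ centres omit some $x_j^+$. A Crane set with centre other than $x_j^+$ contains only a proportion $n^{-\Omega_r(1)}$ of $P_j$. For a centre $x_l^+$ with $l<j$, this holds because $|J_l|=\Omega(n^{3/4})$ is much larger than $n^{0.6}$. For the remaining centres it follows from \eqref{other}. This completes the proof of Theorem \ref{cover}.

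Finally, we apply Kedlaya's construction to the action on ordered pairs. Let $\Gamma=\{(2i-1,2i):i\le n/2\}$ and
\[
A=\{\pi\in A_n:(\pi(1),\pi(3))\in\Gamma,\ \pi(\Gamma)\cap\Gamma=\es\}.
\]
This set is product-free. Given the first condition, $\E|\pi(\Gamma)\cap\Gamma|\le1/4+o(1)$, so $\mu(A)=\Theta(1/n)$. Every $A_{i\to j}$ has measure $O(n^{-2})$. Hence every Crane set meets $A$ in measure $O(n^{-1.4})$.

\section{Concluding remarks}

Theorem \ref{cover} is optimal in terms of the number of centres, but we have not optimised the number of Crane sets. It would also be interesting to replace its factor $n^{o(1)}$ by the correct power of $\log n$, as Theorem \ref{global} does for $r=1$.

Below density $1/n$ the actions of $A_n$ on tuples provide new examples. A natural next step is a version of Theorem \ref{triple} for all polynomial densities, with a bounded tuple in place of the point $x$.

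\begin{thebibliography}{99}
\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, \emph{Combinatorica} 20 (2000), 451--476.
\bibitem{BNP} L. Babai, N. Nikolov and L. Pyber, Product growth and mixing in finite groups, \emph{Proc. SODA} (2008), 248--257.
\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, An inequality of Hadamard type for permanents, \emph{Methods Appl. Anal.} 13 (2006); arXiv:math/0508096.
\bibitem{Eb} S. Eberhard, Product mixing in the alternating group, \emph{Discrete Analysis} 2016:2.
\bibitem{FKLM} Y. Filmus, G. Kindler, N. Lifshitz and D. Minzer, Hypercontractivity on the symmetric group, \emph{Forum Math. Sigma} 12 (2024); arXiv:2009.05503.
\bibitem{Gow} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
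\bibitem{Ked} K. S. Kedlaya, Large product-free subsets of finite groups, \emph{J. Combin. Theory Ser. A} 77 (1997), 339--343.
\bibitem{KL} P. Keevash and N. Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, arXiv:2307.15030.
\bibitem{KLM} P. Keevash, N. Lifshitz and D. Minzer, On the largest product-free subsets of the alternating groups, \emph{Invent. Math.} 237 (2024), 1329--1375; arXiv:2205.15191.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).
\end{thebibliography}

\end{document}
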